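\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Hom}{Hom}
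\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Dehn twists and the hyperbolic Bloch transform]{On the asymptotic unitarity of the hyperbolic Bloch transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative Bloch transform, surface groups, Atiyah--Bott--Goldman measure, Dehn twists, random unitary matrices}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nagy and Rayan that the Bloch transform of a surface group, $\Gamma$, is injective and asymptotically unitary.

First, we show that the expected normalized character of a random unitary representation of $\Gamma$ tends to the regular character as the rank grows. Earlier proofs of this limit expand it as a sum over highest weights and surfaces. Ours averages over the powers of one Dehn twist and applies two elementary matrix inequalities. Second, we deduce the results on the abstract transform and on the geometric transform of the hyperbolic plane.
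\end{abstract}

\maketitle

\section{Introduction}

In a Euclidean crystal, a wave function can be rebuilt from its quasi-periodic components, which are indexed by the characters of the translation group. In the hyperbolic band theory of Maciejko and Rayan \cite{MR21,MR22}, the translations form the fundamental group, $\Gamma$, of a closed surface of genus $g \geqslant 2$, and unitary representations of every rank take part. Nagy and Rayan \cite{NR} studied the resulting transform,
\[
   \psi \longmapsto \Big( \varrho \mapsto \sum_{\gamma \in \Gamma} \psi (\gamma) \varrho (\gamma) \Big),
\]
and proved that $\psi$ and its norm can be recovered from the components of rank $n$ as $n \to \infty$.

The whole difficulty of their theorem is in the case of a $\psi$ supported at one point. If $\varrho$ is a random representation of rank $n$, drawn from the Atiyah--Bott--Goldman measure, then this case says that
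\begin{equation}
   \lim_{n \to \infty} \tfrac{1}{n} \, \bE \tr \varrho (\gamma) = 0 \qquad \text{for all } \gamma \neq e. \label{eq:goal}
\end{equation}
In \cite{NR} this is imported from two papers of Magee \cite{M1,M2}. The first expands the expectation over the irreducible representations of $\SU (n)$ and controls the tail of the series. The second writes the remaining terms as sums over surfaces, using the Weingarten calculus and Schur--Weyl duality for mixed tensors, and bounds their Euler characteristics by means of Dehn's algorithm. Recently, Dahlqvist \cite{D} reworked both steps, the first with a formula of L\'evy \cite{L}, and extended the result to second moments and to the Yang--Mills measure. These are the proofs of \eqref{eq:goal} that we know of.

The purpose of this paper is to prove \eqref{eq:goal}, and with it the two main results of \cite{NR}, without either step. We cut the surface along a separating curve, $c$. On each side, $\varrho$ is close in total variation to a tuple of independent Haar unitaries. The Dehn twist about $c$ preserves the measure, and averaging over its powers conjugates one side by independent random phases in the eigenbasis of $\varrho (c)$. One inequality shows that such phases make the expected trace of a product small if the entries of the factors are spread out. A second inequality shows that the entries are spread out, using only traces of loops that stay on one side.

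Besides textbook facts about compact groups and free groups, we use one outside result: Sengupta's description of the measure, at fixed $n$, as a limit of heat kernel measures \cite{S03}. It is also the starting point of \cite{M1,D}. Every asymptotic statement that we need is proved here, including the one for free groups. We do not recover Magee's rate $O (1 / n)$ in \eqref{eq:goal}, which is not part of the theorems of \cite{NR}. The convergence in $\ell^\infty (\Gamma)$ stated in \cite{NR} is proved there, and here, in the weak-$*$ sense. Remarks~\ref{rem:sharp} and \ref{rem:sharp2} show that both main results would be false for the supremum norm.

Several ingredients have earlier sources. Dahlqvist and Lemoine \cite{DL} used the convergence of partition functions to compare the measure on a piece of a surface with a free model, and Lemma~\ref{lem:halves} follows their idea. Lemma~\ref{lem:zeta} and the method of its proof are due to Guralnick, Larsen, and Manack \cite{GLM}. Replacing the powers of a Dehn twist by a torus action is Goldman's device \cite{G97}. Conjugating one side of the surface by an element that commutes with $\varrho (c)$ is also used, for other purposes, in \cite{BGSS,GIV}. Lemma~\ref{lem:phases} is related to results on asymptotic freeness with amalgamation \cite{BDJ,ACDGM}, on liberation by matrices with small entries \cite{AF}, and on sums of matrix entries indexed by partitions \cite{MS}, though it uses none of them. What we add is the short proof of that lemma, Lemma~\ref{lem:spread}, and the observation that these suffice for \eqref{eq:goal}.

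\subsection*{Organization of the paper:} Section~\ref{sec:measures} describes the measure and its restrictions to the two sides of $c$. Section~\ref{sec:character} proves \eqref{eq:goal}. Sections~\ref{sec:abstract} and \ref{sec:HBT} deduce Theorems~\ref{thm:abstract} and \ref{thm:HBT}, on the abstract and the hyperbolic transform, respectively.

\section{Surface groups and their measures}
\label{sec:measures}

Let $R_h \eqdef [\alpha_1, \beta_1] \cdots [\alpha_h, \beta_h]$, where $[x, y] = x y x^{-1} y^{-1}$. We also regard $R_h$ as a map $\rU (n)^{2h} \to \SU (n)$. Fix $g \geqslant 2$ and put
\[
   \Gamma \eqdef \langle \alpha_1, \beta_1, \ldots, \alpha_g, \beta_g \mid R_g \rangle, \qquad \cM_\Gamma^n \eqdef \Hom_\irr (\Gamma, \rU (n)) / \rU (n).
\]
The subgroups $\Gamma_1 \eqdef \langle \alpha_1, \beta_1 \rangle$ and $\Gamma_2 \eqdef \langle \alpha_2, \beta_2, \ldots, \alpha_g, \beta_g \rangle$ are free on the listed generators, and
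\[
   \Gamma = \Gamma_1 *_{\langle c \rangle} \Gamma_2, \qquad c \eqdef [\alpha_1, \beta_1] = \big( [\alpha_2, \beta_2] \cdots [\alpha_g, \beta_g] \big)^{-1}.
\]
See \cite{LS} for the standard facts about free groups and amalgams used below. Haar measures have mass one, and $\tr_n \eqdef \frac{1}{n} \tr$.

The space $\Hom_\irr (\Gamma, \SU (n)) / \SU (n)$ carries the symplectic volume of Atiyah--Bott and Goldman \cite{AB,G84}, which is finite. Draw $[\varrho_0]$ from the normalized volume, draw $\xi \in \Hom (\Gamma, \rU (1)) \cong \rU (1)^{2g}$ and $V \in \rU (n)$ from the Haar measures, all independently, and set
\[
   \varrho \eqdef \xi \cdot V \varrho_0 V^* \in \Hom (\Gamma, \rU (n)) \subseteq \rU (n)^{2g}.
\]
The measure $\mu_n$ on $\cM_\Gamma^n$ used in \cite{NR} is $\frac{1}{n}$ times the law of $[\varrho]$. The \emph{expected character} is
\[
   \bE_n (\gamma) \eqdef \int_{\cM_\Gamma^n} \tr \varrho (\gamma) \, \rd \mu_n = \bE \tr_n \varrho (\gamma).
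\]
Clearly $|\bE_n (\gamma)| \leqslant 1 = \bE_n (e)$. Until the end of Section~\ref{sec:character} we take $n \geqslant 2$.

Let $Q_t$ be the heat kernel of $\SU (n)$. Sengupta's theorem \cite[Theorem~1]{S03} states that, for continuous, conjugation invariant functions $f$ on $\SU (n)^{2g}$, the limit of $\int f (x) Q_t (R_g (x)) \, \rd x$ as $t \downarrow 0$ is the integral of $f$ against the symplectic volume, times a positive constant independent of $f$. The function $Q_t \circ R_g$ on $\rU (n)^{2g}$ is invariant under conjugation and under multiplication by $\rU (1)^{2g}$. Averaging test functions over these two actions, we get a constant $N_n > 0$ such that
\begin{equation}
   N_n \, \bE f (\varrho) = \lim_{t \downarrow 0} \int_{\rU (n)^{2g}} f (x) \, Q_t (R_g (x)) \, \rd x \label{eq:sengupta}
\end{equation}
for every continuous $f$ on $\rU (n)^{2g}$.

The \emph{Dehn twist}, $\tau$, sends $\alpha_1, \beta_1$ to $c \alpha_1 c^{-1}, c \beta_1 c^{-1}$ and fixes the other generators. It is an automorphism of the free group on all $2g$ generators and it fixes $R_g$. Automorphisms of that free group preserve the Haar measure of $\rU (n)^{2g}$, because the elementary Nielsen moves do. Hence, by \eqref{eq:sengupta},
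\begin{equation}
   \bE_n (\tau (\gamma)) = \bE_n (\gamma) \qquad \text{for all } \gamma \in \Gamma. \label{eq:twist}
\end{equation}

Let $\lambda$ run over the irreducible representations of $\SU (n)$, with characters $\chi_\lambda$ and dimensions $d_\lambda$.

\begin{lemma}[{\cite{GLM}}]
   \label{lem:zeta}
   The sum $\sum_\lambda d_\lambda^{-2}$ is finite and tends to $1$ as $n \to \infty$.
\end{lemma}

\begin{proof}
   Index $\lambda$ by the positive integers $m_1, \ldots, m_{n - 1}$, its Dynkin labels plus one. Weyl's dimension formula and the inequality of arithmetic and geometric means give
   \[
      d_\lambda = \prod_{1 \leqslant i < j \leqslant n} \frac{m_i + \cdots + m_{j - 1}}{j - i} \geqslant \prod_{k = 1}^{n - 1} m_k^{v_k}, \qquad v_k \eqdef \sum_{1 \leqslant i \leqslant k < j \leqslant n} \frac{1}{j - i}.
   \]
   Here $v_{n - k} = v_k \geqslant k \sum_{j = k + 1}^n \frac{1}{j - 1} \geqslant k \log (n / k)$. Thus, with $\zeta$ the Riemann zeta function,
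   \[
      1 \leqslant \sum_\lambda d_\lambda^{-2} \leqslant \prod_{1 \leqslant k \leqslant n / 2} \zeta \big( 2 k \log (n / k) \big)^2.
   \]
   The $k$th factor tends to $1$ and is at most $\zeta (k \log 4)^2$. Since $\log 4 > 1$, the product of these bounds over all $k \geqslant 1$ is finite, and dominated convergence applies.
\end{proof}

\begin{lemma}
   \label{lem:halves}
   For $j = 1, 2$, the total variation distance between the law of $\varrho|_{\Gamma_j}$ and the Haar measure of $\Hom (\Gamma_j, \rU (n))$ tends to zero as $n \to \infty$. For each $n$, the law of $\varrho (c)$ is absolutely continuous on $\SU (n)$.
\end{lemma}

\begin{proof}
   Schur orthogonality gives $\iint \lambda ([A, B]) \, \rd A \, \rd B = d_\lambda^{-2} \, \mathrm{Id}$. Hence $\int \lambda (R_h (x)) \, \rd x = d_\lambda^{-2h} \, \mathrm{Id}$, and for $h \geqslant 1$ the image of the Haar measure under $R_h$ has the density (Frobenius's formula)
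   \[
      p_h = \sum_\lambda d_\lambda^{1 - 2h} \chi_\lambda \in L^2 (\SU (n)), \qquad \| p_h - 1 \|_2^2 \leqslant \sum_\lambda d_\lambda^{-2} - 1 \xrightarrow[n \to \infty]{} 0.
   \]
   This density is invariant under conjugation and inversion.

   Let $2h$ be the rank of $\Gamma_j$. Apply \eqref{eq:sengupta} to a function of the corresponding $2h$ variables, and integrate out the others:
   \[
      N_n \, \bE f (\varrho|_{\Gamma_j}) = \lim_{t \downarrow 0} \int f (x) \, (Q_t * p_{g - h}) (R_h (x)) \, \rd x = \int f (x) \, p_{g - h} (R_h (x)) \, \rd x.
   \]
   The last step holds because the two integrals differ by at most $\| f \|_\infty \| Q_t * p_{g - h} - p_{g - h} \|_2 \| p_h \|_2$. So $\varrho|_{\Gamma_j}$ has the density $N_n^{-1} p_{g - h} \circ R_h$, and $\varrho (c)$ has the density $N_n^{-1} p_{g - 1} p_1$. Taking $f = 1$ gives $N_n = \int p_{g - h} p_h \to 1$. Finally,
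   \[
      \int \big| N_n^{-1} p_{g - h} (R_h (x)) - 1 \big| \, \rd x \leqslant \| N_n^{-1} p_{g - h} - 1 \|_2 \, \| p_h \|_2 \longrightarrow 0. \qedhere
   \]
\end{proof}

\section{The expected character in large rank}
\label{sec:character}

We measure how spread out the entries of $X \in \rU (n)$ are by
\[
   \eta (X) \eqdef \frac{1}{n} \sum_{i, j = 1}^n |X_{ij}|^4.
\]

\subsection{Random phases}

\begin{lemma}
   \label{lem:phases}
   Let $\theta_1, \ldots, \theta_m$ be nontrivial characters of a torus, let $t_1, \ldots, t_n$ be independent Haar elements of that torus, and let $D_k \eqdef \diag (\theta_k (t_1), \ldots, \theta_k (t_n))$. Then, for all fixed $X_1, \ldots, X_m \in \rU (n)$,
   \[
      \big| \bE \tr_n (D_1 X_1 \cdots D_m X_m) \big| \leqslant \kappa_m \max_k \eta (X_k)^{1/4},
   \]
   where $\kappa_m$ depends only on $m$.
\end{lemma}

\begin{proof}
   For a partition $\sigma$ of $\{ 1, \ldots, m \}$, let $I_\sigma$ be the set of $(i_1, \ldots, i_m) \in \{ 1, \ldots, n \}^m$ that are constant on each block, and let
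   \[
      s_\sigma \eqdef \frac{1}{n} \sum_{i \in I_\sigma} (X_1)_{i_1 i_2} (X_2)_{i_2 i_3} \cdots (X_m)_{i_m i_1}.
   \]
   When the trace is expanded, the term with index $i$ gets the weight $\bE \prod_k \theta_k (t_{i_k})$. This weight is the indicator function of the union of those $I_\sigma$ for which $\prod_{k \in B} \theta_k = 1$ for every block $B$ of $\sigma$. Such partitions have no singletons, and an intersection of sets $I_\sigma$ is the set belonging to a coarser partition. By inclusion--exclusion, it is enough to prove that $|s_\sigma| \leqslant \max_k \eta (X_k)^{1/4}$ whenever $\sigma$ has no singletons.

   Fix such a $\sigma$. Let $(Z_1, \ldots, Z_m)$ be a Haar element of the group of tuples of diagonal unitaries with $\prod_{k \in B} Z_k = 1$ for every block $B$. The character $\prod_k (Z_k)_{i_k i_k}$ of this group is trivial exactly when $i \in I_\sigma$, so
   \[
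      s_\sigma = \bE \tr_n (Z_1 X_1 \cdots Z_m X_m).
   \]
   Among all pairs $p < q$ that share a block, choose one with $q - p$ minimal, and let
   \[
      Y \eqdef X_p Z_{p + 1} X_{p + 1} \cdots Z_{q - 1} X_{q - 1}
   \]
   be the part of the product between $Z_p$ and $Z_q$. For a diagonal unitary $S$, the substitution $(Z_p, Z_q) \mapsto (Z_p S, S^{-1} Z_q)$ preserves the Haar measure and turns $Y$ into $S Y S^{-1}$. Averaging over $S$, we may replace $Y$ by its diagonal part. All other factors are unitary, so
   \[
      |s_\sigma|^2 \leqslant \Big( \frac{1}{n} \sum_i \bE |Y_{ii}| \Big)^2 \leqslant \frac{1}{n} \sum_i \bE |Y_{ii}|^2.
   \]

   By minimality, $p + 1, \ldots, q - 1$ lie in distinct blocks. None of these is a singleton, so $Z_{p + 1}, \ldots, Z_{q - 1}$ are independent Haar diagonal unitaries. The terms in the expansion of $Y_{ii}$ are therefore orthogonal, which gives $\bE |Y_{ii}|^2 = (P_p \cdots P_{q - 1})_{ii}$, where $(P_k)_{ij} \eqdef |(X_k)_{ij}|^2$. Each $P_k$ is doubly stochastic and hence has operator norm one. By the Cauchy--Schwarz inequality,
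   \[
      |s_\sigma|^2 \leqslant \tr_n (P_p \cdots P_{q - 1}) \leqslant \big( \tr_n (P_p^* P_p) \big)^{1/2} = \eta (X_p)^{1/2}. \qedhere
   \]
\end{proof}

The first application is to loops that stay on one side of $c$. Along the way it reproves the free group case of \eqref{eq:goal}, which is due to Voiculescu \cite{V}.

\begin{corollary}
   \label{cor:sides}
   If $\gamma \in \Gamma_1 \cup \Gamma_2$ and $\gamma \neq e$, then $\bE_n (\gamma) \to 0$.
\end{corollary}

\begin{proof}
   After a conjugation, $\gamma = a_1 \cdots a_m$ is a cyclically reduced word in the generators of $\Gamma_j$ and their inverses. By Lemma~\ref{lem:halves}, we may replace $\varrho$ by a Haar distributed $U \in \Hom (\Gamma_j, \rU (n))$. Take an independent Haar diagonal unitary, $L_a$, for each letter $a$, with $a$ and $a^{-1}$ counted as different letters. The substitution $U (a) \mapsto L_a U (a) L_{a^{-1}}^{-1}$ respects inverses and preserves the law of $U$. It turns $\tr_n U (\gamma)$ into
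   \[
      \tr_n \big( D_1 U (a_1) \cdots D_m U (a_m) \big), \qquad D_k \eqdef L_{a_{k - 1}^{-1}}^{-1} L_{a_k}, \quad a_0 \eqdef a_m.
   \]
   As $a_k \neq a_{k - 1}^{-1}$, Lemma~\ref{lem:phases} applies for each fixed $U$. A coordinate of a uniform unit vector in $\cx^n$ has fourth absolute moment $\frac{2}{n (n + 1)}$, so $\bE \, \eta (U (a_k)) = \frac{2}{n + 1}$. By Jensen's inequality, $|\bE \tr_n U (\gamma)| \leqslant m \kappa_m \big( \frac{2}{n + 1} \big)^{1/4}$.
\end{proof}

\subsection{Commutators and the Dehn twist}

To apply Lemma~\ref{lem:phases} in the eigenbasis of $\varrho (c)$, we bound $\eta$ by traces, which do not depend on the basis.

\begin{lemma}
   \label{lem:spread}
   Let $K$ be a positive integer and let $\omega_a \eqdef (K - |a|) / K^2$ for $|a| < K$. If $W, X \in \rU (n)$ and $W$ is diagonal, then the sum below is real, and
   \[
      \eta (X) \leqslant \sum_{|a|, |b| < K} \omega_a \omega_b \tr_n \big[ W^a, X W^b X^{-1} \big].
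   \]
\end{lemma}

\begin{proof}
   The Fej\'er kernel $F (z) \eqdef \sum_a \omega_a z^a = \big| \frac{1}{K} \sum_{k = 1}^K z^k \big|^2$ is nonnegative on the unit circle, and $F (1) = 1$. Write $W = \diag (z_1, \ldots, z_n)$ and $Y_b \eqdef X W^b X^{-1}$. Then
   \[
      \sum_a \omega_a \tr [W^a, Y_b] = \sum_{i, j} F (z_i / z_j) \, |(Y_b)_{ij}|^2 \geqslant \sum_i |(Y_b)_{ii}|^2.
   \]
   Since $(Y_b)_{ii} = \sum_j |X_{ij}|^2 z_j^b$, we also have
   \[
      \sum_b \omega_b |(Y_b)_{ii}|^2 = \sum_{j, l} F (z_j / z_l) \, |X_{ij}|^2 |X_{il}|^2 \geqslant \sum_j |X_{ij}|^4.
   \]
   Combine the two and divide by $n$.
\end{proof}

We can now prove \eqref{eq:goal}.

\begin{theorem}
   \label{thm:character}
   If $\gamma \in \Gamma$ and $\gamma \neq e$, then $\bE_n (\gamma) \to 0$ as $n \to \infty$.
\end{theorem}

\begin{proof}
   If $\gamma$ is conjugate into $\Gamma_1$ or $\Gamma_2$, use Corollary~\ref{cor:sides}. Otherwise, after a conjugation, $\gamma = x_1 \cdots x_m$, where $m$ is even and the $x_k$ lie alternately in $\Gamma_1 \setminus \langle c \rangle$ and $\Gamma_2 \setminus \langle c \rangle$. Then
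   \[
      \tau^l (\gamma) = c^l x_1 c^{-l} x_2 \cdots c^l x_{m - 1} c^{-l} x_m.
   \]

   Almost every element of a torus generates a dense subgroup. So, by Lemma~\ref{lem:halves} and Weyl's integration formula, $\varrho (c)$ almost surely has distinct eigenvalues and generates a dense subgroup of a maximal torus of $\SU (n)$. Let $X_k$ be the matrix of $\varrho (x_k)$ in an orthonormal eigenbasis of $\varrho (c)$. The number $\eta (X_k)$ does not depend on the choice of that basis. The powers of $\varrho (c)$ equidistribute in the torus, so almost surely
   \[
      \lim_{L \to \infty} \frac{1}{L} \sum_{l = 1}^L \tr_n \varrho (\tau^l (\gamma)) = \int \tr_n \big( D X_1 D^{-1} X_2 \cdots D X_{m - 1} D^{-1} X_m \big) \, \rd D.
   \]
   Here $D$ runs over the diagonal matrices in $\SU (n)$ or, since scalars cancel, over those in $\rU (n)$. By \eqref{eq:twist} and bounded convergence, the left-hand side has expectation $\bE_n (\gamma)$. Lemma~\ref{lem:phases}, with the characters $t \mapsto t^{\pm 1}$ of $\rU (1)$, bounds the right-hand side. With Jensen's inequality we obtain
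   \begin{equation}
      |\bE_n (\gamma)| \leqslant \kappa_m \sum_{k = 1}^m \big( \bE \, \eta (X_k) \big)^{1/4}. \label{eq:reduction}
   \end{equation}

   Fix $k$, and let $\Gamma_j$ be the factor that contains $x_k$. By Lemma~\ref{lem:spread}, for every $K$,
   \[
      \bE \, \eta (X_k) \leqslant \sum_{|a|, |b| < K} \omega_a \omega_b \, \bE_n \big( [c^a, x_k c^b x_k^{-1}] \big).
   \]
   These commutators lie in the free group $\Gamma_j$. There $c$ is a cyclically reduced word without repeated letters, so it is not a proper power. Consequently, $\langle c \rangle$ is the centralizer of $c^a$ for $a \neq 0$, and it meets $x_k \langle c \rangle x_k^{-1}$ trivially, as maximal cyclic subgroups of free groups are malnormal. The commutator is thus nontrivial when $a b \neq 0$, and Corollary~\ref{cor:sides} gives
   \[
      \limsup_{n \to \infty} \bE \, \eta (X_k) \leqslant \sum_{a b = 0} \omega_a \omega_b \leqslant \frac{2}{K}.
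   \]
   Since $K$ is arbitrary, the right-hand side of \eqref{eq:reduction} tends to zero.
\end{proof}

\section{The abstract Bloch transform}
\label{sec:abstract}

Let $\rU (n)$ act by conjugation on both factors of $\Hom_\irr (\Gamma, \rU (n)) \times \End (\cx^n)$. The quotient, $\cV^n$, is a vector bundle over $\cM_\Gamma^n$ with the Hermitian metric $\tr (A^* B)$. Let $L^2 (\cV^n)$ be its space of square integrable sections with respect to $\mu_n$.

\begin{definition}[{\cite{NR}}]
   The \emph{abstract Bloch transform} of $\psi \in \ell^1 (\Gamma)$ is the sequence, $\cB (\psi)$, of the sections
   \[
      \cB_n (\psi) ([\varrho]) \eqdef \Big[ \varrho, \sum_{\gamma \in \Gamma} \psi (\gamma) \varrho (\gamma) \Big], \qquad n \geqslant 1.
   \]
\end{definition}

The point masses satisfy $\langle \cB_n \delta_\gamma | \cB_n \delta_{\gamma'} \rangle = \bE_n (\gamma^{-1} \gamma')$. Hence $\cB_n : \ell^1 (\Gamma) \to L^2 (\cV^n)$ has norm one, its adjoint takes values in $\ell^\infty (\Gamma) = \ell^1 (\Gamma)^*$, and
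\begin{equation}
   (\cB_n^* \cB_n \psi) (\gamma) = \sum_{\gamma' \in \Gamma} \bE_n (\gamma^{-1} \gamma') \psi (\gamma'). \label{eq:kernel}
\end{equation}
Put $(T_\gamma \psi) (\gamma') \eqdef \psi (\gamma \gamma')$ and $\widehat{T}_\gamma [\varrho, A] \eqdef [\varrho, \varrho (\gamma)^{-1} A]$. The next theorem contains the first main result of \cite{NR} and its corollary.

\begin{theorem}
   \label{thm:abstract}
   For every $\psi \in \ell^1 (\Gamma)$, we have $\cB_n^* \cB_n \psi \to \psi$ in the weak-$*$ topology of $\ell^\infty (\Gamma)$. That is,
   \begin{equation}
      \lim_{n \to \infty} \langle \cB_n \psi' | \cB_n \psi \rangle_{L^2 (\cV^n)} = \langle \psi' | \psi \rangle_{\ell^2 (\Gamma)} \qquad \text{for all } \psi, \psi' \in \ell^1 (\Gamma). \label{eq:plancherel}
   \end{equation}
   In particular, $\cB$ is injective. Moreover, $T_\gamma$ is a bijective isometry of each $\ell^p (\Gamma)$, $\widehat{T}_\gamma$ is unitary on each $L^2 (\cV^n)$, and $\cB \circ T_\gamma = \widehat{T}_\gamma \circ \cB$.
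\end{theorem}

\begin{proof}
   By \eqref{eq:kernel},
   \[
      \langle \cB_n \psi' | \cB_n \psi \rangle - \langle \psi' | \psi \rangle = \sum_{\gamma \neq \gamma'} \overline{\psi' (\gamma)} \, \psi (\gamma') \, \bE_n (\gamma^{-1} \gamma').
   \]
   Each term tends to zero by Theorem~\ref{thm:character} and is bounded by the summable quantity $|\psi' (\gamma)| |\psi (\gamma')|$. This proves \eqref{eq:plancherel}, and the case $\psi' = \psi$ gives injectivity. The map $T_\gamma$ permutes coordinates, and $\widehat{T}_\gamma$ is fiberwise multiplication by a unitary matrix. Finally, $\sum_{\gamma'} \psi (\gamma \gamma') \varrho (\gamma') = \varrho (\gamma)^{-1} \sum_{\gamma'} \psi (\gamma') \varrho (\gamma')$.
\end{proof}

\begin{remark}
   \label{rem:sharp}
   The weak-$*$ topology cannot be replaced by the norm topology. Thom \cite{T} proved that for all $n$ and $\varepsilon > 0$ there is a nontrivial element $w$ of the free group of rank two with $\| w (A, B) - 1 \| \leqslant \varepsilon$, in operator norm, for all $A, B \in \rU (n)$. Since $\Gamma_1$ is free of rank two, for every $n$ we get
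   \[
      \| \cB_n^* \cB_n \delta_e - \delta_e \|_{\ell^\infty (\Gamma)} = \sup_{\gamma \neq e} |\bE_n (\gamma)| = 1.
   \]
\end{remark}

\section{The hyperbolic Bloch transform}
\label{sec:HBT}

Now let $\Gamma$ be the deck group of the covering $\pi : \bH \to \Sigma$ of a closed, oriented hyperbolic surface. Fix a fundamental polygon $\fC$, a point $x_0 \in \bH$, and $y_0 \eqdef \pi (x_0)$. The role of $\ell^1 (\Gamma)$ is played by the Banach space
\[
   \cX \eqdef \Big\{ \psi \in L^2 (\bH) \; \Big| \; \| \psi \| \eqdef \sum_{\gamma \in \Gamma} \| \psi \|_{L^2 (\gamma \fC)} < \infty \Big\}.
\]
The role of $\ell^\infty (\Gamma)$ is played by its dual, $\cX^* \supset L^\infty (\bH)$, which consists of the functions whose $L^2$-norms on the cells $\gamma \fC$ are bounded. For $\psi \in \cX$, the periodic function $M_\psi \eqdef \sum_\gamma |\psi \circ \gamma|$ satisfies $\| M_\psi \|_{L^2 (\fC)} \leqslant \| \psi \|$.

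We write sections of $\Sigma \times \cx^n$ as rows, so that holonomy acts from the left, as it does in \cite{NR}. A connection then acts on a matrix-valued function row by row. A flat unitary connection, $\nabla$, has a unique parallel frame $\fU_\nabla : \bH \to \rU (n)$ with $\fU_\nabla (x_0) = 1$, and
\begin{equation}
   \fU_\nabla \circ \gamma = \varrho_\nabla (\gamma) \, \fU_\nabla \label{eq:equivariance}
\end{equation}
defines its holonomy representation. Flat unitary bundles over $\Sigma$ have degree zero and so are smoothly trivial. Thus $\nabla \mapsto \varrho_\nabla$ identifies the gauge classes of irreducible flat unitary connections with $\cM_\Gamma^n$.

A gauge transformation $u : \Sigma \to \rU (n)$ changes $\fU_\nabla$ to $u (y_0) \fU_\nabla (u \circ \pi)^*$. Let it act on $\Phi \in L^2 (\Sigma, \End (\cx^n))$ by $\Phi \mapsto u (y_0) \Phi u^*$. The classes $[\nabla, \Phi]$ form a Hilbert bundle, $\cE^n$, over $\cM_\Gamma^n$. (In \cite{NR} the gauge is fixed up to constant $u$.)

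\begin{definition}[{\cite{NR}}]
   The \emph{hyperbolic Bloch transform} of $\psi \in \cX$ is the sequence, $\fB (\psi)$, of the sections of $\cE^n$ given by
   \[
      \fB_n (\psi) ([\nabla]) \eqdef [\nabla, \Phi_\psi], \qquad \Phi_\psi (y) \eqdef \sum_{x \in \pi^{-1} (y)} \psi (x) \, \fU_\nabla (x).
   \]
\end{definition}

In this section $T_\gamma \psi \eqdef \psi \circ \gamma^{-1}$ and $\Delta \eqdef \rd^* \rd$. For a vector field $v$ on $\Sigma$, the operators $\widehat{\nabla}_v$, $\widehat{\Delta}$, and $\widehat{\mathrm{Hol}}_\gamma$ send $[\nabla, \Phi]$ to $[\nabla, \nabla_v \Phi]$, $[\nabla, \nabla^* \nabla \Phi]$, and $[\nabla, \varrho_\nabla (\gamma) \Phi]$, respectively. The second main result of \cite{NR}, with its mode of convergence made explicit, is the following.

\begin{theorem}
   \label{thm:HBT}
   The maps $\fB_n : \cX \to L^2 (\cE^n)$ have norm at most one. For every $\psi \in \cX$, we have $\fB_n^* \fB_n \psi \to \psi$ almost everywhere, in $L^2_{\mathrm{loc}} (\bH)$, and in the weak-$*$ topology of $\cX^*$. In particular, $\| \fB_n \psi \|_{L^2 (\cE^n)} \to \| \psi \|_{L^2 (\bH)}$, and $\fB$ is injective. If $M_\psi$ is bounded, then the convergence also holds in the weak-$*$ topology of $L^\infty (\bH)$.

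   If $w$ is the lift of $v$ to $\bH$, then on smooth, compactly supported functions
   \[
      \fB \circ \rd_w = \widehat{\nabla}_v \circ \fB, \qquad \fB \circ \Delta = \widehat{\Delta} \circ \fB, \qquad \fB \circ T_\gamma = \widehat{\mathrm{Hol}}_\gamma \circ \fB.
   \]
\end{theorem}

\begin{proof}
   By \eqref{eq:equivariance},
   \begin{equation}
      \Phi_\psi \circ \pi = G_\psi \, \fU_\nabla, \qquad G_\psi (x) \eqdef \sum_{\gamma \in \Gamma} \psi (\gamma x) \varrho_\nabla (\gamma). \label{eq:frame}
   \end{equation}
   The matrix $G_\psi (x)$ is the abstract transform of $\psi_x : \gamma \mapsto \psi (\gamma x)$, whose $\ell^1$-norm is $M_\psi (x)$. Since $\fU_\nabla$ is unitary,
   \[
      \langle \fB_n \psi' | \fB_n \psi \rangle = \int_\fC \langle \cB_n \psi'_x | \cB_n \psi_x \rangle \, \rd x.
   \]
   This gives $\| \fB_n \psi \| \leqslant \| M_\psi \|_{L^2 (\fC)} \leqslant \| \psi \|$. Together with \eqref{eq:kernel} and the conjugation invariance of $\bE_n$, it also gives
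   \begin{equation}
      \fB_n^* \fB_n \psi = \sum_{\gamma \in \Gamma} \bE_n (\gamma) \, \psi \circ \gamma. \label{eq:kernel2}
   \end{equation}
   The sum is bounded in modulus by $M_\psi$, and by Theorem~\ref{thm:character} it tends to $\psi$ wherever $M_\psi$ is finite. The other modes of convergence follow by dominated convergence: $M_\psi$ is locally square integrable, $\int_\bH |\psi'| M_\psi \leqslant \| \psi' \| \| \psi \|$ for $\psi' \in \cX$, and $\psi' M_\psi$ is integrable for all $\psi' \in L^1 (\bH)$ if $M_\psi$ is bounded.

   Because $\fU_\nabla$ is a parallel unitary frame, the pulled-back connection satisfies $\nabla_w (G \fU_\nabla) = (\rd_w G) \fU_\nabla$ and $\nabla^* \nabla (G \fU_\nabla) = (\Delta G) \fU_\nabla$ for smooth matrix-valued $G$. For compactly supported $\psi$ the sum in \eqref{eq:frame} is locally finite, and $\rd_w$ and $\Delta$ commute with $\Gamma$. Thus $\rd_w G_\psi = G_{\rd_w \psi}$ and $\Delta G_\psi = G_{\Delta \psi}$, which proves the first two identities. The third is \eqref{eq:equivariance}, after the substitution $x \mapsto \gamma x$ in the sum defining $\Phi_{T_\gamma \psi}$.
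\end{proof}

\begin{remark}
   \label{rem:sharp2}
   In \cite{NR} the convergence is stated in $L^\infty (\bH)$, and its proof is referred to the weak-$*$ argument for $\cB$. It has to be understood as in Theorem~\ref{thm:HBT}. Indeed, if $\psi \in \cX$ is supported in $\fC$, then \eqref{eq:kernel2} and Remark~\ref{rem:sharp} give $\| \fB_n^* \fB_n \psi - \psi \|_{L^\infty (\bH)} = \| \psi \|_{L^\infty (\bH)}$ for every $n$. So norm convergence fails for every such $\psi \neq 0$, and for unbounded $\psi$ the difference does not belong to $L^\infty (\bH)$ at all.
\end{remark}

\end{document}
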